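\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[The length-preserving elastic flow at critical regularity]{The length-preserving elastic flow of clamped curves at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the length-preserving elastic flow of clamped curves can start from curves of infinite elastic energy. Every initial curve in the scaling-critical space $W^{3/2,2}$, and every curve with sufficiently small corners, generates a global smooth solution that converges to an elastica. We prove uniqueness for all initial curves in the energy space $W^{2,2}$, which was left open by Rupp and Spener, and for generic initial curves in $W^{\alpha,2}$, $3/2\le\alpha<2$. The exponent $3/2$ is sharp: below it, continuous dependence and uniqueness fail even at smooth planar curves.
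\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\colon I:=[0,1]\to\R^d$, $d\ge2$, be an immersed curve with arc-length derivative $\partial_s$ and curvature vector $\kappa=\partial_s^2f$. Its \emph{elastic energy} is
\[
\E(f):=\frac12\int_I|\kappa|^2\dd s .
\]
Given $p_y\in\R^d$ and $\tau_y\in\Sph$ for $y\in\partial I$, the \emph{length-preserving elastic flow of clamped curves} is the problem
\begin{equation}\label{eq:flow}
\left\{\begin{aligned}
\partial_t^\perp f&=V:=-\nabla_s^2\kappa-\tfrac12|\kappa|^2\kappa+\lambda\kappa&&\text{on }(0,T)\times I,\\
f(t,y)&=p_y,\qquad\partial_sf(t,y)=\tau_y&&\text{for }y\in\partial I.
\end{aligned}\right.
\end{equation}
Here $\partial_t^\perp$ and $\nabla_s$ are the normal components of $\partial_t$ and $\partial_s$, and the multiplier $\lambda=\lambda(t)$ is determined by $\int_I\langle V,\kappa\rangle\dd s=0$. Along smooth solutions the length is constant and $\frac{\mathrm d}{\mathrm dt}\E=-\int_I|V|^2\dd s$. We scale the length to be $1$ and exclude straight segments by assuming throughout that
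\[
\delta:=1-|p_1-p_0|^2>0 .
\]

Dall'Acqua, Lin and Pozzi \cite{DLP} proved global existence and subconvergence for smooth initial curves. Rupp and Spener \cite{RS} obtained existence, smoothing and full convergence for initial curves in the energy space $W^{2,2}$. They explain why their fixed point argument cannot reach rougher curves, and they leave uniqueness for the geometric problem \eqref{eq:flow} open. We address both points.

Let $\X$ be the set of Lipschitz curves $f\colon I\to\R^d$ with $|f'|=1$ a.e.\ and $f(y)=p_y$ on $\partial I$. We always extend the tangent $u=f'$ to $\R$ by $\tau_0$ on $(-\infty,0)$ and by $\tau_1$ on $(1,\infty)$, and we set
\[
\omega_f(h):=\int_\R|u(s+h)-u(s)|^2\dd s,\qquad \J(f):=\limsup_{h\searrow0}\frac{\omega_f(h)}h .
\]
For $1<\alpha\le2$, let $\X^\alpha$ consist of those $f\in\X$ with $u\in W^{\alpha-1,2}_{loc}(\R)$. It is a complete metric space for the $W^{\alpha-1,2}(\R)$-distance of the tangents. If $\alpha>3/2$, it is the set of clamped unit speed curves of class $W^{\alpha,2}$. For $\alpha=3/2$ the condition on the tangents at the ends takes its usual integral form, and for $\alpha<3/2$ it disappears.

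The quantity $\J$ is scale invariant and vanishes on $\X^{3/2}$. If $u$ has bounded variation, then $\J(f)$ is the sum of the squared jumps of $u$, including those at the endpoints (Lemma \ref{lem:modulus}). In particular $\J$ also vanishes for clamped curves of class $W^{2,1}$.

A \emph{solution with initial curve} $f_0\in\X$ is a smooth $f\colon(0,\infty)\times I\to\R^d$ with $f(t)\in\X^2$ which satisfies \eqref{eq:flow} and $f(t)\to f_0=:f(0)$ in $W^{1,2}$ as $t\to0$. We call it \emph{tame} if $\omega_{f(t)}(h)\le\eps_0h$ for all sufficiently small $t$ and $h$. Here $\eps_0>0$ is an absolute constant fixed in Proposition \ref{prop:key}. Every solution in $C([0,\infty);\X^{3/2})$ is tame, by \eqref{eq:hardy} below.

\begin{thm}\label{thm:exist}
There is an absolute constant $\eps_1>0$ such that every $f_0\in\X$ with $\J(f_0)<\eps_1$, in particular every $f_0\in\X^{3/2}$, is the initial curve of a tame solution. Any such solution $f$ has the following properties.
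\begin{enumerate}[(i)]
\item $\E(f(t))\le C(1+t^{-1/3})$ for all $t>0$, with $C=C(f_0)$.
\item If $f_0\in\X^\alpha$ with $3/2\le\alpha\le2$, then $f\in C([0,\infty);\X^\alpha)$.
\item As $t\to\infty$, $f(t)$ converges smoothly to a clamped elastica, i.e.\ a curve with $V=0$.
\end{enumerate}
\end{thm}

Part (i) of the next theorem settles the uniqueness question of \cite{RS}.

\begin{thm}\label{thm:unique}\leavevmode
\begin{enumerate}[(i)]
\item Two families of immersions in $W^{1,2}(0,T;L^2)\cap L^2(0,T;W^{4,2})$ that solve \eqref{eq:flow}, with arbitrary tangential velocities and the same immersed initial curve, coincide after reparametrization by arc length.
\item Every $f_0\in\X^2$ has exactly one tame solution. Two such solutions satisfy
\[
\|f(t)-\tilde f(t)\|_{W^{2,2}}\le Ce^{Ct}\|f_0-\tilde f_0\|_{W^{2,2}},
\]
where $C$ depends only on $\delta$ and a bound for the initial energies.
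\item Let $3/2\le\alpha<2$. The curves $f_0\in\X^\alpha$ with exactly one tame solution $f$ form a residual subset of $\X^\alpha$. If $f_0$ is such a curve and $f_n$ are tame solutions with $f_n(0)\to f_0$ in $\X^\alpha$, then $f_n\to f$ in $C([0,T];\X^\alpha)$ for every $T$.
\end{enumerate}
\end{thm}

The exponent $3/2$ cannot be lowered, and smallness of $\omega(h)/h$ cannot be replaced by boundedness. The following planar examples can be placed in any $\R^d$.

\begin{thm}\label{thm:sharp}
Let $d=2$.
\begin{enumerate}[(i)]
\item For every $f_0\in\X^2$ there are $c>0$, times $t_n\to0$ and curves $f_{0,n}\in\X^2$ such that $f_{0,n}\to f_0$ in $\X^\alpha$ for all $\alpha<3/2$ and $\sup_{n,h}\omega_{f_{0,n}}(h)/h<\infty$, but the corresponding tame solutions satisfy $\|f_n(t_n)-f_0\|_{L^2}\ge c$.
\item The circular arc of length and radius $1$, which is stationary for its own boundary data, is also the initial curve of a nonstationary solution $f$. This solution lies in $C([0,\infty);\X^\alpha)$ for all $\alpha<3/2$, and $\sup_{t,h}\omega_{f(t)}(h)/h<\infty$.
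\end{enumerate}
\end{thm}

Two questions remain open. We do not know whether the tame solution is unique for \emph{every} initial curve of infinite energy in Theorem \ref{thm:exist}. Moreover, Theorem \ref{thm:sharp} does not exclude that some solution exists for curves with large corners, or for all rectifiable curves.

The main difficulty is the multiplier. For rough curves $\lambda$ is no longer of lower order, and when it is large and negative the flow resembles backward curve shortening on large scales. Our main tool is an estimate for $\omega_{f(t)}$ at all small scales which does not involve the initial energy (Proposition \ref{prop:key}). It rests on a comparison functional that selects its own smoothing scale and is almost monotone precisely when $\lambda$ has this dangerous sign.

Global existence for elastic flows of smooth curves was proved in \cite{DKS} for closed curves and in \cite{Lin} for clamped ones; see the survey \cite{MPP}. Uniqueness up to reparametrization for more regular data is known in several settings, for instance \cite{GMP,DS}. For data in the energy space we also mention the weak solutions of $p$-elastic flows in \cite{BHV,OW}, and the gauge-fixed $W^{2,2}$ theory for related flows of closed planar curves in \cite{MW}. Fourth order flows with data of infinite energy have been studied for graphs without constraint, by Koch and Lamm \cite{KL} and, with boundary conditions, by Gulyak \cite{Gul}. We know of no earlier result for \eqref{eq:flow} below the energy space.

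Several ingredients are borrowed. Lemma \ref{lem:elliptic} uses the bound for $\lambda$ from \cite{DLP}, and estimating the velocity of the arc-length parametrization by the normal velocity is an idea of \cite{RS}. Our comparison functional is a variant of Peetre's $K$-functional, and the function $\phi_f$ below plays the role of a frequency envelope \cite{Tao}. Sphere-valued maps are regularized as in \cite{BN}. The small loops and boundary layers that appear in the proofs are those of Miura's work \cite{Miura} on the static problem, and the deficit in Section \ref{sec:sharp} is a curved analogue of the direction energy in \cite{MR}.

Section \ref{sec:unique} treats uniqueness in the energy space, and Section \ref{sec:key} contains the a priori estimate. Theorems \ref{thm:exist} and \ref{thm:unique} are proved in Section \ref{sec:rough} and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Elementary facts on $\omega_f$ and on the approximation of curves are collected in the appendix.

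\section{Uniqueness in the energy space}\label{sec:unique}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(I)$, and $[g]:=g(1)-g(0)$. The only result on the flow that we quote is the following.

\begin{thm}[{\cite[Theorem 1.2]{RS}}]\label{thm:RS}
For $f_0\in\X^2$ there is a smooth family of immersions on $(0,\infty)\times I$ which solves \eqref{eq:flow} and tends to $f_0$ in $W^{2,2}$ as $t\to0$. Its reparametrization by arc length converges smoothly to a clamped elastica as $t\to\infty$.
\end{thm}

\subsection{The flow in arc-length parametrization}

For $f\in\X^2\cap W^{4,2}$ put $u=f'$, $\kappa=u'$ and
\[
P:=\|\kappa\|^2=2\E(f),\qquad D:=\|V\| .
\]
Since $\nabla_s\kappa=\kappa'+|\kappa|^2u$, we have
\begin{equation}\label{eq:V}
V=\lambda\kappa-\kappa''-N=-W',\qquad N:=\tfrac32(|\kappa|^2u)',\qquad W:=\kappa'+(\tfrac32|\kappa|^2-\lambda)u,
\end{equation}
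and $\langle W,u\rangle=\frac12|\kappa|^2-\lambda$. For unit speed curves, \eqref{eq:flow} becomes
\begin{equation}\label{eq:arc}
\partial_tf=V+\theta u,\qquad\theta(s):=\int_0^s\langle V,\kappa\rangle,\qquad\|\theta\|_\infty\le D\sqrt P,
\end{equation}
and smooth solutions satisfy $\dot P=-2D^2$. The mean of $u$ is $\bar u=p_1-p_0$, and $\|u-\bar u\|^2=\delta$. Hence Poincar\'e's inequality gives
\begin{equation}\label{eq:poincare}
\sqrt\delta\le\|u-v\|+\|v'\|\qquad\text{for all }v\in W^{1,2}(I;\R^d).
\end{equation}
In particular $P\ge\delta$. We frequently use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{eq:GN}
\|g\|_\infty\le C\|g\|^{\frac34}n^{\frac14},\qquad\|g'\|\le C\|g\|^{\frac12}n^{\frac12},\qquad\|g'\|_\infty\le C\|g\|^{\frac14}n^{\frac34},\qquad n=\|g\|+\|g''\|.
\end{equation}

\begin{lem}\label{lem:elliptic}
If $f\in\X^2\cap W^{4,2}$ and $P\le M$, then $\|\kappa''\|\le C(M,\delta)(1+D)$.
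\end{lem}

\begin{proof}
With $l(s)=p_0+s\bar u$, we find from \eqref{eq:V} that
\[
(V,f-l)=(W,u-\bar u)=\tfrac12P-\delta\lambda-\Big\langle[\kappa]+\tfrac32\int_I|\kappa|^2u,\ \bar u\Big\rangle .
\]
Thus $\delta|\lambda|\le2(D+P+\|\kappa\|_\infty)$. Now \eqref{eq:V} and \eqref{eq:GN} give $\|\kappa''\|\le C(1+D+\|\kappa''\|^{3/4})$.
\end{proof}

An \emph{energy solution} on $[0,T]$ is a map $f\in W^{1,2}(0,T;L^2)\cap L^2(0,T;W^{4,2})$ with $f(t)\in\X^2$ that solves \eqref{eq:arc} almost everywhere. This space embeds into $C([0,T];W^{2,2})$. By Lemma \ref{lem:elliptic} and $\dot P=-2D^2$, every solution with bounded energy is an energy solution, and
\begin{equation}\label{eq:L2H4}
\int_0^T\|\kappa''\|^2\dd t\le C(\sup P,\delta)(1+T).
\end{equation}

\begin{lem}\label{lem:repar}
Let $g$ be a family of immersions as in Theorem \ref{thm:unique}(i). Then its reparametrization by arc length is an energy solution.
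\end{lem}

\begin{proof}
Put $\sigma(t,x)=\int_0^x|\partial_xg|$ and $L(t)=\sigma(t,1)$, and define $f$ by $f(t,\sigma/L)=g(t,x)$. For a family with fixed endpoints which is $C^1$ in time with values in $W^{4,2}$, integration by parts gives
\[
\dot L=-\int_I\langle\partial_tg,\kappa\rangle\dd s,\qquad
(\partial_tf)(t,\sigma/L)=\partial_t^\perp g+\Big(\int_0^x\langle\partial_tg,\kappa\rangle\dd s+\frac{\sigma\dot L}L\Big)\partial_sg .
\]
The time mollifications of $g$ have the same endpoints and converge in $W^{1,2}(J;L^2)\cap C(J;W^{2,2})$ for compact $J\subset(0,T)$. The associated maps $\sigma/L$ are uniformly bi-Lipschitz in $x$ and converge uniformly. So both identities hold for $g$.

As $\partial_t^\perp g=V$, we obtain $L\equiv1$, equation \eqref{eq:arc} and $D\in L^2(0,T)$. The energy is bounded because $g\in C([0,T];W^{2,2})$. Hence $\partial_tf\in L^2(0,T;L^2)$, and $f\in L^2(0,T;W^{4,2})$ by Lemma \ref{lem:elliptic}.
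\end{proof}

\subsection{The difference estimate}

\begin{prop}\label{prop:diff}
Let $f,\tilde f$ be energy solutions with $P,\tilde P\le M$, and put $w=f-\tilde f$ and $R=1+\|\kappa''\|+\|\tilde\kappa''\|$. Then
\[
\|w''(t)\|\le\|w''(0)\|\exp\Big(C(M,\delta)\int_0^tR^2\Big).
\]
\end{prop}

\begin{proof}
Equation \eqref{eq:arc} is semilinear: $\partial_tf+f''''=F(f):=\lambda\kappa-N+\theta u$. Moreover,
\[
\lambda=\frac{B(1)}P,\qquad\theta(s)=\lambda\int_0^s|\kappa|^2-B(s),\qquad
B(s):=\langle\kappa',\kappa\rangle\big|_0^s+\int_0^s\big(\tfrac32|\kappa|^4-|\kappa'|^2\big).
\]
Let $n_2=\|w''\|$ and $n_4=n_2+\|w''''\|$. By \eqref{eq:GN}, the norms $\|\kappa\|_\infty$, $\|\kappa'\|$, $\|\kappa'\|_\infty$ are bounded by $CR^{1/4}$, $CR^{1/2}$, $CR^{3/4}$, respectively, and the same holds for $\tilde\kappa$. Therefore $\|B\|_\infty+|\lambda|+\|\theta\|_\infty\le CR$. Applying \eqref{eq:GN} to $w''$, and using $\|w'\|_\infty\le n_2$ and $|P-\tilde P|\le Cn_2$, we also get
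\begin{align*}
\|B-\tilde B\|_\infty&\le C\big(R^{\frac14}n_2^{\frac14}n_4^{\frac34}+R^{\frac12}n_2^{\frac12}n_4^{\frac12}+R^{\frac34}n_2^{\frac34}n_4^{\frac14}+Rn_2\big),\\
\|N-\tilde N\|&\le C\big(R^{\frac14}n_2^{\frac12}n_4^{\frac12}+Rn_2\big).
\end{align*}
Since $P,\tilde P\ge\delta$, Young's inequality yields $\|F(f)-F(\tilde f)\|\le\frac12\|w''''\|+CRn_2$. As $w(t)\in W^{2,2}_0$, the function $n_2^2$ is absolutely continuous, and
\[
\frac12\frac{\mathrm d}{\mathrm dt}n_2^2=(\partial_tw,w'''')\le-\frac12\|w''''\|^2+CRn_2\|w''''\|\le CR^2n_2^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

Consequently, each $f_0\in\X^2$ has exactly one energy solution, namely the arc-length reparametrization of the flow in Theorem \ref{thm:RS}. We denote it by $S(t)f_0$. By \eqref{eq:L2H4} it satisfies the Lipschitz estimate in Theorem \ref{thm:unique}(ii), and it is tame because
\begin{equation}\label{eq:trivial}
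\omega_f(h)\le Ph^2\qquad\text{and}\qquad\lim_{h\to0}h^{-2}\omega_f(h)=P\qquad\text{for }f\in\X^2 .
\end{equation}
Every solution satisfies $f(t_1+t)=S(t)f(t_1)$ for $t_1>0$.

\section{A critical a priori estimate}\label{sec:key}

For $f\in\X$ we define the envelope
\[
\phi_f(\rho):=\sup_{0<h\le\rho}\Big(\frac\rho h\Big)^{1/2}\omega_f(h).
\]
The function $\rho^{-1/2}\phi_f(\rho)$ is positive and nondecreasing. A bound $\omega_f(h)\le\eps h$ on $(0,\rho_0]$ implies the same bound for $\phi_f$, and likewise with $h^2$ in place of $h$.

\begin{prop}\label{prop:key}
There is an absolute constant $\beta\in(0,1)$ such that the following holds with
\[
A:=\beta^{-5},\qquad\eps_0:=\beta^8 .
\]
Let $f_0\in\X^2$ and $0<\rho_0\le\delta$, and suppose that $\omega_{f_0}(h)\le\eps_0h$ for $h\le\rho_0$. Then $f(t)=S(t)f_0$ satisfies, for all $t>0$,
\begin{align}
\omega_{f(t)}(\rho)&\le A\,\phi_{f_0}(\rho)\qquad\text{for }0<\rho\le\rho_0,\label{eq:key1}\\
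P(t)&\le\rho_0^{-1}+C(\delta t)^{-1/3}.\label{eq:key2}
\end{align}
\end{prop}

Throughout this section, $c$ and $C$ denote positive absolute constants that do not depend on $\beta$, and $\beta$ is assumed to be sufficiently small.

\subsection{The frequency of the curvature}

For a smooth curve $f\in\X^2$, define $\xi\ge1$ and $m>0$ by
\[
\xi^2:=1+\frac{\|\kappa''\|}{\|\kappa\|},\qquad m:=\frac P{\xi^2}.
\]
One may think of $m$ as the amount of length stored in oscillations of frequency $\xi$. By \eqref{eq:GN},
\begin{equation}\label{eq:freq}
\|\kappa'\|\le C\xi\sqrt P,\qquad\|\kappa\|_\infty\le C\sqrt{\xi P},\qquad\|N\|\le C\Big(\sqrt{P/\xi}+P/\xi\Big)\xi^2\sqrt P .
\end{equation}

\begin{lem}\label{lem:mass}
There is an absolute $c_0\in(0,1)$ such that $m\le C\omega_f(c_0/\xi)$. Moreover, $m\le C\|u-v\|^2$ for every $v\in W^{1,2}(I;\R^d)$ with $\|v'\|\le\frac14\sqrt P$.
\end{lem}

\begin{proof}
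Let $h=c_0/\xi$. By \eqref{eq:freq}, the difference quotient $h^{-1}(u(\cdot+h)-u)$ is within $Cc_0\sqrt P$ of $\kappa$ in $L^2(0,1-h)$, and $\|\kappa\|_{L^2(1-h,1)}\le C\sqrt{c_0P}$. For small $c_0$ it follows that
\[
\tfrac12h\sqrt P\le\|u(\cdot+h)-u\|_{L^2(0,1-h)}\le\min\big\{\omega_f(h)^{1/2},\ 2\|u-v\|+h\|v'\|\big\}.
\]
Since $h\sqrt P=c_0\sqrt m$, both claims follow.
\end{proof}

\subsection{The comparison functional}

Fix $0<\rho\le\delta$ and $0<\mu\le\eps_0\rho$. For $f\in\X$ let
\begin{equation}\label{eq:G}
G(f):=\inf_{v,r}\Big\{\|u-v\|^2+r^2\|v'\|^2+\frac{2\mu\rho}r+\beta\rho\sum_{y\in\partial I}|v(y)-\tau_y|^2\Big\},
\end{equation}
where $v\in W^{1,2}(I;\Sph)$ and $r>0$. The third term pushes the smoothing scale $r$ up until $v$ has a definite amount of energy at that scale.

\begin{lem}\label{lem:minimizer}
Let $f\in\X^2$ be smooth with $G(f)\le16\mu$. Then the infimum in \eqref{eq:G} is attained at some $(v,r)$, and with $\nu:=\|v'\|$ we have
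\begin{equation}\label{eq:min}
\frac\rho8\le r\le1,\qquad r^3\nu^2=\mu\rho,\qquad\frac{\sqrt\delta}2\le\nu\le\frac{C\sqrt\mu}\rho,\qquad\omega_f(\rho)\le\frac{C\mu}\beta .
\end{equation}
Furthermore, for each $Y\in L^2(I;\R^d)$ there is $X\in W^{2,2}\cap W^{1,2}_0(I;\R^d)$ such that
\begin{gather}
(X,Y)\ge0,\qquad\|X\|+r^{3/2}\|X'\|_\infty+r^2\|X''\|\le C\|Y\|,\label{eq:X1}\\
|(v',Y)-(\kappa,X)|\le C\sqrt\beta\,\nu\|Y\|.\label{eq:X2}
\end{gather}
\end{lem}

\begin{proof}
Consider competitors with value at most $17\mu$. Since $17\mu\le\delta/4$, \eqref{eq:poincare} gives $\|v'\|\ge\sqrt\delta/2$. Hence $2\rho/17\le r\le1$, and the direct method provides a minimizer. It has $r\ge\rho/8$, and varying $r$ gives $r^3\nu^2=\mu\rho$. This proves the first three statements in \eqref{eq:min}. For the fourth, extend $v$ by $\tau_0$ and $\tau_1$ outside $I$ to see that
\[
\omega_f(\rho)\le C\Big(\|u-v\|^2+\rho^2\nu^2+\rho\sum_y|v(y)-\tau_y|^2\Big)\le\frac{C\mu}\beta .
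\]

Let $\Pi$ be the pointwise projection onto $v^\perp$, let $\bar\nabla=\Pi\partial_s$, and put $\gamma=\langle u,v\rangle$. Varying $v$ gives
\[
-r^2\bar\nabla v'=\Pi u\quad\text{on }I,\qquad r^2|v'(y)|=\beta\rho|\Pi\tau_y|\quad\text{for }y\in\partial I .
\]
In particular $v$ is smooth. As $|\Pi\tau_y|\le|v(y)-\tau_y|$, we obtain
\begin{equation}\label{eq:robin}
|v'(y)|\le4\sqrt{\beta\mu\rho}\,r^{-2}=4\sqrt\beta\,\nu\,r^{-1/2}.
\end{equation}
The function $|v'|$ is $r^{-2}$-Lipschitz, and $r\nu^2\le64\mu/\rho\le1$. Thus $|v'|\le2/r$, and then $|v''|\le5/r^2$. Applying $\bar\nabla$ to the Euler--Lagrange equation yields
\[
\mathcal Lv'=\Pi\kappa,\qquad\text{where }\mathcal L:=-r^2\bar\nabla^2+\gamma .
\]

Let $X\perp v$ vanish on $\partial I$. Then $r\|X\|_\infty^2\le\|X\|^2+r^2\|\bar\nabla X\|^2$. Since $\int_I(1-\gamma)=\frac12\|u-v\|^2\le8\mu\le r/2$, it follows that
\[
(\mathcal LX,X)\ge\tfrac12\big(\|X\|^2+r^2\|\bar\nabla X\|^2\big).
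\]
So there is a unique such field with $\mathcal LX=\Pi Y$. It satisfies $(X,Y)\ge0$ and $\|X\|+r\|\bar\nabla X\|+r^2\|\bar\nabla^2X\|\le C\|Y\|$. From $X'=\bar\nabla X-\langle X,v'\rangle v$ and the bounds on $v'$ and $v''$ we infer $r\|X'\|+r^2\|X''\|\le C\|Y\|$. As $\|X'\|_\infty^2\le\|X'\|^2+2\|X'\|\|X''\|$ and $r\le1$, this gives \eqref{eq:X1}. Finally,
\[
(v',Y)=(v',\mathcal LX)=(\kappa,X)-r^2[\langle v',X'\rangle],
\]
and \eqref{eq:X2} follows from \eqref{eq:robin} and \eqref{eq:X1}.
\end{proof}

Put $z:=\rho^2P/\mu$. If $z\ge A$ in the situation of Lemma \ref{lem:minimizer}, then $\nu\le C\beta^{5/2}\sqrt P$. Lemma \ref{lem:mass} and the identity $(\xi\rho)^2=z\mu/m$ then give
\begin{equation}\label{eq:sep}
m\le C\mu,\qquad\xi\rho\ge c\sqrt z\ge8\beta^{-2}.
\end{equation}
The next lemma is the core of the argument.

\begin{lem}\label{lem:core}
In the situation of Lemma \ref{lem:minimizer}, suppose that $z\ge A$ and $P\le\beta^{5/2}\xi$. Then
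\begin{equation}\label{eq:core}
\nu\le\frac{CD}{\xi^2}\qquad\text{and}\qquad(V+\theta u,v')\le C\sqrt{\beta\mu m}\,\frac{D^2}P .
\end{equation}
\end{lem}

\begin{proof}
We show that the first inequality holds and that
\begin{equation}\label{eq:normal}
(V,v')\le C\sqrt{\beta\mu m}\,D^2/P .
\end{equation}
This suffices. Indeed, $\langle u,v'\rangle=\langle u-v,v'\rangle$, so by \eqref{eq:arc} the tangential term is at most
\[
D\sqrt P\cdot4\sqrt\mu\cdot\frac{CD}{\xi^2}=C\,\frac P\xi\,\sqrt{\mu m}\,\frac{D^2}P .
\]
We will use $D^2/\xi^2=mD^2/P$ and $m\le C\sqrt{\mu m}$.

\emph{Case 1: $D\ge\beta\xi^2\sqrt P$.} Here $\nu\le C\beta^{5/2}\sqrt P\le C\beta^{3/2}D/\xi^2$, and \eqref{eq:normal} follows from $(V,v')\le D\nu$.

From now on let $D<\beta\xi^2\sqrt P$. By \eqref{eq:freq} we have $\|N\|\le\beta\xi^2\sqrt P$, so
\begin{equation}\label{eq:slow}
\lambda\kappa-\kappa''=F:=V+N,\qquad\|F\|\le2\beta\xi^2\sqrt P .
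\end{equation}
Since $\|\kappa''\|=(\xi^2-1)\sqrt P$ and $\xi\ge\beta^{-2}$, this forces $\frac12\xi^2\le|\lambda|\le2\xi^2$. Let $X$ be associated with $Y$ by Lemma \ref{lem:minimizer}. Testing \eqref{eq:slow} with $X$ gives
\[
\lambda(\kappa,X)-(V,X)=(\kappa,X'')-[\langle\kappa,X'\rangle]-\tfrac32(|\kappa|^2u,X').
\]
By \eqref{eq:X1} and \eqref{eq:freq}, and because $\xi r\ge1$ and $P\le\xi$, the right hand side is bounded in absolute value by $Cr^{-3/2}\sqrt{\xi P}\,\|Y\|$. By \eqref{eq:min} and \eqref{eq:sep},
\[
r^{-3/2}\sqrt{\xi P}=\nu\xi^2\sqrt{\frac m{\mu\xi\rho}}\le C\beta\nu\xi^2 .
\]
Together with \eqref{eq:X2}, this shows
\begin{equation}\label{eq:low}
\big|(v',Y)-\lambda^{-1}(V,X)\big|\le C\sqrt\beta\,\nu\|Y\| .
\end{equation}
The choice $Y=v'$ gives $\nu\le CD/\xi^2$. It remains to prove \eqref{eq:normal}.

\emph{Case 2: $\lambda<0$.} Take $Y=V$ in \eqref{eq:low}. Since $(V,X)\ge0$, we get $(V,v')\le C\sqrt\beta\,\nu D\le C\sqrt\beta\,mD^2/P$.

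\emph{Case 3: $\lambda>0$.} As $(V,v')\le D\nu\le CmD^2/P$, it is enough to show $m\le C\beta\mu$. The reason is that the curvature now concentrates in a boundary layer. Testing \eqref{eq:slow} with $\kappa$ gives
\[
[\langle\kappa',\kappa\rangle]=\lambda P+\|\kappa'\|^2-(F,\kappa)\ge\tfrac14\xi^2P .
\]
By \eqref{eq:freq}, $|\kappa'|\ge c\xi^{3/2}\sqrt P$ at one of the endpoints, say at $0$. Put $h=1/(\beta\xi)\le\rho$. Let $\chi$ be a cutoff function supported in $[0,h)$, equal to $1$ near $0$, with $|\chi^{(j)}|\le Ch^{-j}$ for $j\le2$. Then
\[
\Big|\lambda\int_I\kappa\chi+\kappa'(0)\Big|=\Big|\int_IF\chi+\int_I\kappa\chi''\Big|\le C\sqrt\beta\,\xi^{3/2}\sqrt P .
\]
Hence $|\int_I\kappa\chi|^2\ge cP/\xi=cm\xi$. On the other hand,
\[
\int_I\kappa\chi=\int_Iv'\chi+v(0)-\tau_0-\int_I(u-v)\chi',
\]
and therefore
\[
m\xi\le C\Big(\frac{h\mu}{\rho^2}+\frac\mu{\beta\rho}+\frac\mu h\Big).
\]
With $\xi\rho\ge\beta^{-2}$ we conclude that $m\le C\beta\mu$.
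\end{proof}

\subsection{Induction on scales}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Write $\phi=\phi_{f_0}$. By \eqref{eq:trivial} and the monotonicity of $P$, estimate \eqref{eq:key1} holds for all sufficiently small $\rho$ and all $t$. It therefore suffices to prove it at a scale $\rho\le\rho_0$ under the assumption that it holds, for all $t$, at all scales up to $\rho/2$.

Let $\mu=\phi(\rho)\le\eps_0\rho$, and consider $G(t):=G(f(t))$ and the nonincreasing function $z(t)=\rho^2P(t)/\mu$. If $z(t)\le A$, then \eqref{eq:key1} follows from \eqref{eq:trivial}. We claim that $G(t)\le15\mu$ as long as $z(t)>A$. By \eqref{eq:min}, this gives $\omega_{f(t)}(\rho)\le C\mu/\beta\le A\mu$ and completes the induction.

Choosing $r=\rho$ and the field $v_\rho$ of Lemma \ref{lem:mollify} shows $G(0)\le14\mu$. The expression in \eqref{eq:G} depends on $u$ only through $-2(u,v)$. So $G$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Wherever it is differentiable and $(v,r)$ is a minimizer,
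\[
\dot G=-2(\partial_tu,v)=2(\partial_tf,v')=2(V+\theta u,v').
\]
Consider an interval $[0,t_1]$ on which $z>A$ and $G\le16\mu$. By \eqref{eq:sep} we have $h:=c_0/\xi\le\rho/2$ for $0<t\le t_1$. Lemma \ref{lem:mass} and the induction hypothesis give $m\le CA\phi(h)$. We use this in two ways. First, $\phi(h)\le\eps_0h$ implies
\[
P/\xi=m\xi\le CA\eps_0=C\beta^3\le\beta^{5/2},
\]
so Lemma \ref{lem:core} applies. Second, $\phi(h)\le\mu(h/\rho)^{1/2}$ and \eqref{eq:sep} imply
\[
m\le C\mu\min\{1,Az^{-1/4}\}.
\]
Since $2D^2/P=-\dot z/z$, we can integrate \eqref{eq:core} to find
\[
G(t_1)\le14\mu+C\sqrt\beta\,\mu\int_A^\infty\min\{1,A^{1/2}z^{-1/8}\}\frac{\mathrm dz}z
=14\mu+C\sqrt\beta\,(3\log A+8)\,\mu\le15\mu .
\]
The claim follows by continuity, and \eqref{eq:key1} is proved.

Finally, take $\rho=\rho_0$. If $P>\rho_0^{-1}$, then $z>\eps_0^{-1}>A$. Hence \eqref{eq:core}, \eqref{eq:min} and $P\le\xi$ give $D\ge c\sqrt\delta\,P^2$, that is, $\dot P\le-c\delta P^4$. This implies \eqref{eq:key2}.
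\end{proof}

\begin{cor}\label{cor:tame}
Let $f$ be a tame solution with initial curve $f_0\in\X$. If $\rho_0\le\delta$ and $\omega_{f_0}(h)\le\frac12\eps_0h$ for $h\le\rho_0$, then \eqref{eq:key1} and \eqref{eq:key2} hold for $f$.
\end{cor}

\begin{proof}
As $t_1\to0$, we have $\omega_{f(t_1)}\to\omega_{f_0}$ uniformly on $(0,\rho_0]$. Together with tameness, this shows that $f(t_1)$ satisfies the hypothesis of Proposition \ref{prop:key} for small $t_1$. It also shows $\phi_{f(t_1)}(\rho)\to\phi_{f_0}(\rho)$, because a scale $h$ contributes at most $\eps_0\sqrt{\rho h}$ to the supremum. Now apply Proposition \ref{prop:key} to $f(t_1+\cdot)$ and let $t_1\to0$.
\end{proof}

\section{Rough initial curves and the proofs of Theorems \ref{thm:exist} and \ref{thm:unique}}\label{sec:rough}

\begin{lem}\label{lem:compact}
Let $f_n$ be solutions with $f_n(0)\to f_0\in\X$ in $W^{1,2}$ and $P_n(t)\le C(1+t^{-1/3})$, uniformly in $n$. Then a subsequence converges to a solution with initial curve $f_0$. The convergence is locally uniform on $[0,\infty)$ in $W^{1,2}$ and locally uniform on $(0,\infty)$ in $W^{2,2}$.
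\end{lem}

\begin{proof}
By \eqref{eq:arc} we have $\|\partial_tf_n\|\le D_n(1+\sqrt{P_n})$. For $t\le1$, this gives
\[
\int_t^{2t}\|\partial_tf_n\|\le\big(1+\sqrt{P_n(t)}\big)\sqrt{tP_n(t)}\le Ct^{1/6}.
\]
Summing over dyadic intervals, we obtain $\|f_n(t)-f_n(0)\|\le Ct^{1/6}$.

For each $k\in\mathbb N$ there are times $t_{n,k}\in[\frac1{2k},\frac1k]$ with $D_n(t_{n,k})\le C(k)$. By Lemma \ref{lem:elliptic} and a diagonal argument, we may assume that $t_{n,k}\to t_k$ and $f_n(t_{n,k})\to g_k$ in $W^{2,2}$. The Lipschitz estimate for $S$ then gives $f_n(t)\to S(t-t_k)g_k$ in $W^{2,2}$, locally uniformly for $t\ge1/k$. These limits define a smooth family $f$ on $(0,\infty)$ which solves \eqref{eq:flow} and satisfies $\|f(t)-f_0\|\le Ct^{1/6}$ for $t\le1$. Finally, convergence in $L^2$ and in $W^{1,2}$ are equivalent on $\X$, since all tangents have the same $L^2$-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(i) and (ii)]
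Part (i) follows from Lemma \ref{lem:repar} and Proposition \ref{prop:diff}. For (ii), let $f$ be a tame solution with $f_0\in\X^2$. Corollary \ref{cor:tame} and \eqref{eq:trivial} give $\omega_{f(t)}(h)\le AP(0)h^2$ for small $h$, and hence $P(t)\le AP(0)$. So $f$ is an energy solution, and $f(t)=S(t)f_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\eps_1=\eps_0/(2AC_1)$, with $C_1\ge1$ from Lemma \ref{lem:approx}. Choose $\rho_0\le\delta$ such that $\omega_{f_0}(h)\le\eps_1h$ for $h\le\rho_0$. The curves $f_{0,n}\in\X^2$ of Lemma \ref{lem:approx} satisfy $\omega_{f_{0,n}}(h)\le\eps_0h/A$ for $h\le\rho_0$. By Proposition \ref{prop:key}, the solutions $f_n(t)=S(t)f_{0,n}$ satisfy \eqref{eq:key2} and $\omega_{f_n(t)}(h)\le\eps_0h$ for $h\le\rho_0$. Lemma \ref{lem:compact} thus yields a tame solution with initial curve $f_0$.

Now let $f$ be any such solution. Then (i) follows from Corollary \ref{cor:tame}, and (iii) follows from $f(1+t)=S(t)f(1)$ and Theorem \ref{thm:RS}. For $\alpha=2$, (ii) is a consequence of Theorem \ref{thm:unique}(ii). For $\alpha<2$, \eqref{eq:key1} and \eqref{eq:hardy} give
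\begin{equation}\label{eq:tail}
\int_0^\eta\omega_{f(t)}(h)h^{1-2\alpha}\dd h\le8A\int_0^\eta\omega_{f_0}(h)h^{1-2\alpha}\dd h\qquad\text{for }\eta\le\rho_0 .
\end{equation}
These integrals are the contributions of the scales below $\eta$ to the squared Gagliardo seminorm of the tangent, and the remaining scales are controlled by the $L^2$-norm. Hence continuity in $W^{1,2}$ improves to continuity in $\X^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}(iii)]
Let $f_n$ be tame solutions with $f_n(0)\to f_0$ in $\X^\alpha$. Then $\int_0^\eta\omega_{f_n(0)}(h)h^{1-2\alpha}\dd h\to0$ as $\eta\to0$, uniformly in $n$. By \eqref{eq:hardy}, there is $\rho_0\le\delta$ independent of $n$ with $\omega_{f_n(0)}(h)\le\eps_1h$ for $h\le\rho_0$. Corollary \ref{cor:tame}, Lemma \ref{lem:compact} and \eqref{eq:tail} show that a subsequence converges in $C([0,T];\X^\alpha)$, for every $T$, to a tame solution with initial curve $f_0$. This proves the convergence statement.

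Let $O_k$ be the set of curves in $\X^\alpha$ that have a neighborhood such that any two tame solutions starting in it are within distance $1/k$ in $C([0,k];\X^\alpha)$. Then $O_k$ is open. By the convergence statement, $\bigcap_kO_k$ is exactly the set of curves with a unique tame solution. This set contains $\X^2$, which is dense in $\X^\alpha$ by Lemma \ref{lem:approx}, \eqref{eq:hardy} and dominated convergence.
\end{proof}

\section{Small loops and the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We identify $\R^2$ with $\mathbb C$ and write $u=e^{i\vartheta}$ and $k=\vartheta'$. The total turning $\int_Ik$ is constant along every solution for $t>0$, and up to $t=0$ along energy solutions. The tangent and curvature of $f_0$ are denoted by $u_0$ and $\kappa_0$.

\subsection{Failure of continuous dependence}

\begin{lem}\label{lem:near}
Given $f_0\in\X^2$, there are $c_1,C>0$ such that every smooth $f\in\X^2$ with $\|u-u_0\|\le c_1$ satisfies $|\lambda|+P\le C(1+D)$.
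\end{lem}

\begin{proof}
Fix $X\in C_c^\infty((0,1);\R^2)$ with $(\kappa_0,X)=1$. Then $(\kappa,X)\ge\frac12$ if $c_1$ is small. Testing \eqref{eq:V} with $X$ gives $|\lambda|\le CK$, where $K:=1+D+P$. Averaging $W$ against a fixed bump function and using $\|W'\|=D$, we obtain $\|W\|_\infty\le CK$. Since $\frac12|\kappa|^2=\lambda+\langle W,u\rangle$, it follows first that $|\kappa|^2\le CK$ and then that $|\kappa'|\le CK$. Hence
\[
P=(\kappa,\kappa_0)-(\kappa',u-u_0)\le C\sqrt P+Cc_1K,
\]
which proves the claim for small $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $\psi_n(s)=2\pi\log_2(4^ns)$ on $[4^{-n},2^{-n}]$, extended continuously by constants, and put $v_n=u_0e^{i\psi_n}$. Then $v_n=u_0$ outside $[0,2^{-n}]$. Moreover $|\psi_n'(s)|\le10/s$, which gives $\omega_{v_n}(h)\le Ch$. Lemma \ref{lem:correct} turns $v_n$ into the tangent of a curve $f_{0,n}\in\X^2$ with $\omega_{f_{0,n}}(h)\le Ch$ and $f_{0,n}\to f_0$ in $W^{1,2}$. By dominated convergence, $f_{0,n}\to f_0$ in $\X^\alpha$ for all $\alpha<3/2$.

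The total turning of $f_{0,n}$ exceeds that of $f_0$ by $2\pi n$. So $P_n(t)\ge n^2$ for large $n$ and all $t$. As long as $\|u_n(t)-u_0\|\le c_1$, Lemma \ref{lem:near} gives $\frac{\mathrm d}{\mathrm dt}P_n^{-1}=2D_n^2/P_n^2\ge c$. Hence $\|u_n(t_n)-u_0\|=c_1$ at some time $t_n\le Cn^{-2}$, and
\[
c_1^2=-2(u_n(t_n)-u_0,u_0)=2(f_n(t_n)-f_0,\kappa_0)\le2\|\kappa_0\|\,\|f_n(t_n)-f_0\|.\qedhere
\]
\end{proof}

\subsection{A loop emerging from a circular arc}

From now on let $u_0(s)=e^{is}$, with the corresponding boundary data. For $f\in\X$ put $w=f-f_0$ and $q=\frac12|w'|^2=1-\langle u,u_0\rangle$, and define the deficit
\[
a(f):=\tfrac12\|w'\|^2-\tfrac12(iw,w').
\]
Using $\frac12\|w'\|^2=(w,iu_0)$, one checks that $a(f)=\frac12(if_0,f_0')-\frac12(if,f')$, a difference of signed areas. Consequently,
\begin{equation}\label{eq:adot}
\dot a=(V,iu)\le D
\end{equation}
along solutions. Since $|(iw,w')|\le\frac12\|w'\|_{L^1}^2$, we have $\frac14\|w'\|^2\le a\le\|w'\|^2$. Splitting the $L^1$-norm over a measurable set $B\subset I$ and its complement also gives
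\begin{equation}\label{eq:aB}
a\ge(1-|B|)\int_Bq .
\end{equation}

\begin{lem}\label{lem:loop}
For each $Q>0$ there are $a_0,C>0$ with the following property. If $f\in\X^2$ is smooth with total turning $1+2\pi$, and if $a\le a_0$ and $a\E\le Q$, then
\[
D\ge(1-Ca^{1/12})\,\E/a .
\]
\end{lem}

\begin{proof}
We may assume $D\le\E/a\le Qa^{-2}$. Then $P\le C/a$, and $|\lambda|\le Ca^{-2}$ by Lemma \ref{lem:near}. The field
\[
Z:=W+\lambda u_0=\kappa'+\tfrac32|\kappa|^2u-\lambda w'
\]
satisfies $\|Z'\|\le Ca^{-2}$. Averaging it against a bump function of width $h=\sqrt a$ near a given point, we find
\[
\|Z\|_\infty\le C\big(h^{1/2}\|Z'\|+h^{-3/2}\sqrt P+h^{-1}P+h^{-1/2}|\lambda|\,\|w'\|\big)\le Ca^{-7/4}.
\]
Therefore
\begin{equation}\label{eq:first}
\tfrac12k^2=\lambda+\langle W,u\rangle=\lambda q+O(a^{-7/4}).
\end{equation}
The angle $\vartheta-s$ runs from $0$ to $2\pi$, so it varies by at least $\pi$ on the set $\{q\ge1\}$. This set has measure at most $2a$, so $|k|\ge1/a$ at one of its points. By \eqref{eq:first}, $\lambda\ge ca^{-2}$ and $\|k\|_\infty\le C/a$. It follows that
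\begin{equation}\label{eq:Dlambda}
D\ge(V,iu_0)=\lambda-(Z',iu_0)\ge\lambda-C\|Z\|_\infty\ge(1-Ca^{1/4})\lambda .
\end{equation}

We can now write $-W=|W|e^{i\varphi}$ with $|\varphi-s|\le Ca^{1/4}$ and $\|\varphi'\|\le D/\min|W|\le C$. Put $\psi=\vartheta-\varphi$. Then $k'=\langle W,iu\rangle=|W|\sin\psi$.

Let $\eta=a^{1/12}$. Let $g$ be the odd, continuous, $2\pi$-periodic function with $g(x)=x$ on $[0,\eta]$ which is affine on $[\eta,\pi]$. Since $g(x)\sin x\ge0$ and $|g(\psi)|\le Ca^{1/4}$ on $\partial I$,
\[
\int_Ik\,g'(\psi)(k-\varphi')=[k\,g(\psi)]-\int_I|W|\,g(\psi)\sin\psi\le Ca^{-3/4}.
\]
On $B:=\{\operatorname{dist}(\psi,2\pi\mathbb Z)>\eta\}$ we have $-\eta\le g'(\psi)\le0$, and elsewhere we may take $g'(\psi)=1$. Hence
\[
\int_{I\setminus B}k^2\le\eta P+Ca^{-3/4}\le Ca^{-11/12}.
\]
On $B$ we have $q\ge c\eta^2$, so $|B|\le Ca^{5/6}$. Now \eqref{eq:first} and \eqref{eq:aB} give
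\[
\E\le\lambda\int_Bq+Ca^{-11/12}\le(1+Ca^{1/12})\lambda a,
\]
where we used $\lambda a\ge c/a$. Together with \eqref{eq:Dlambda}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Apply Lemma \ref{lem:correct} to $v_n(s)=\exp(is+2\pi i\min\{ns,1\})$, $s\in I$. This gives curves $f_{0,n}\in\X^2$ with total turning $1+2\pi$, $\E\le Cn$ and $a\le C/n$. Fix $Q$ such that $a\E\le Q/2$ for all of them, and let $\E_*=\E_*(Q)$ be large.

Along $f_n(t)=S(t)f_{0,n}$, as long as $\E\ge\E_*$ and $a\E\le Q$, \eqref{eq:adot} and Lemma \ref{lem:loop} yield
\[
\frac{\mathrm d}{\mathrm dt}\log(a\E)\le\frac Da-\frac{D^2}\E\le Ca^{1/12}\frac{D^2}\E\le C\E^{-13/12}|\dot\E| .
\]
The time integral of the right hand side is at most $C\E_*^{-1/12}<\log2$. By continuity, $a\E\le Q$ whenever $\E\ge\E_*$. In this range $D\ge\E/(2a)\ge\E^2/(2Q)$, and so $\E(f_n(t))\le C(1+t^{-1/3})$.

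Lemma \ref{lem:compact} now provides a solution $f$ with initial curve $f_0$. Its total turning is $1+2\pi$ for $t>0$, so it is not the stationary solution. It satisfies $a\E\le Q$ whenever $\E>\E_*$. Hence, for $h\le1$,
\[
\omega_{f(t)}(h)\le\min\{2h^2\E,\ C(a+h^2)\}\le Ch,
\]
and for $h>1$ this bound is trivial. Dominated convergence gives $f\in C([0,\infty);\X^\alpha)$ for all $\alpha<3/2$.
\end{proof}

\appendix

\section{The modulus of the tangent and approximation of curves}

We use the notation $\omega_v$ also for maps $v\colon\R\to\R^d$. For $1<\alpha<2$, a curve $f\in\X$ belongs to $\X^\alpha$ if and only if $\int_0^1\omega_f(h)h^{1-2\alpha}\dd h<\infty$.

\begin{lem}\label{lem:modulus}
Let $f\in\X$. Then $\phi_f(2h)\le4\phi_f(h)$, and for $\alpha\ge3/2$ and $\eta\le1$,
\begin{equation}\label{eq:hardy}
\frac{\omega_f(\eta)}\eta\le4\int_0^\eta\omega_f(h)h^{1-2\alpha}\dd h,\qquad
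\int_0^\eta\phi_f(h)h^{1-2\alpha}\dd h\le8\int_0^\eta\omega_f(h)h^{1-2\alpha}\dd h .
\end{equation}
If $u$ has bounded variation, then $\J(f)=\sum_{s\in I}|u(s+)-u(s-)|^2$.
\end{lem}

\begin{proof}
We have $\omega_f(h)\le2\omega_f(x)+2\omega_f(h-x)$ for $0<x<h$. This gives the doubling property and, by averaging, $\omega_f(h)\le\frac4h\int_0^h\omega_f$. The first inequality in \eqref{eq:hardy} follows. We also obtain $\phi_f(h)\le4\sqrt h\int_0^h\omega_f(x)x^{-3/2}\dd x$, which implies the second by Fubini's theorem. If $u'$ is a measure, then
\[
\frac{\omega_f(h)}h=\iint\Big(1-\frac{|x_1-x_2|}h\Big)_+\langle u'(\mathrm dx_1),u'(\mathrm dx_2)\rangle,
\]
and the last claim follows by dominated convergence.
\end{proof}

\begin{lem}\label{lem:mollify}
Let $f\in\X$ and $\phi_f(\rho)\le\rho/2$. Then $u_\rho:=\rho^{-1}\int_0^\rho u(\cdot+x)\dd x$ satisfies $|u_\rho|\ge\frac12$. The field $v_\rho:=u_\rho/|u_\rho|$ equals $\tau_0$ on $(-\infty,-\rho]$ and $\tau_1$ on $[1,\infty)$. It satisfies $\omega_{v_\rho}\le4\omega_f$, and each of the quantities
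\[
\|u-v_\rho\|_{L^2(\R)}^2,\qquad\rho^2\|v_\rho'\|_{L^2(\R)}^2,\qquad\rho|v_\rho(0)-\tau_0|^2
\]
is at most $4\phi_f(\rho)$.
\end{lem}

\begin{proof}
We have
\[
1-|u_\rho(s)|^2=\frac1{2\rho^2}\int_0^\rho\!\!\int_0^\rho|u(s+x_1)-u(s+x_2)|^2\dd x_1\dd x_2\le\frac1{\rho^2}\int_0^\rho\omega_f\le\frac12 .
\]
Moreover, $\|u-u_\rho\|^2_{L^2(\R)}\le\phi_f(\rho)$, $\rho^2\|u_\rho'\|_{L^2(\R)}^2=\omega_f(\rho)$ and $\omega_{u_\rho}\le\omega_f$. The radial projection is $2$-Lipschitz on $\{|x|\ge\frac12\}$, which gives the bounds for $\omega_{v_\rho}$ and for the first two quantities. The third is at most the second by the Cauchy--Schwarz inequality on $[-\rho,0]$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $f_0\in\X$ with $\J(f_0)<\frac12$, and let $\chi(s)=(s(1-s))_+$. Suppose that $v_n\in W^{1,2}_{loc}(\R;\Sph)$ equal $u_0$ outside $I$ and converge to $u_0$ in $L^2(I)$. Then for large $n$ there is $b_n\in\R^d$ with $|b_n|\le C(f_0)\,|\int_I(v_n-u_0)|$ such that $(v_n+\chi b_n)/|v_n+\chi b_n|$ is the tangent of a curve $f_{0,n}\in\X^2$. With an absolute constant $C$,
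\[
\omega_{f_{0,n}}(h)\le C\big(\omega_{v_n}(h)+|b_n|^2h^2\big).
\]
\end{lem}

\begin{proof}
For $|b|\le1$ let $\Psi_v(b)=\int_I(v+\chi b)/|v+\chi b|$. Then $\Psi_{v_n}\to\Psi_{u_0}$ in $C^2$, and $\Psi_{u_0}(0)=p_1-p_0$. The derivative $\Psi_{u_0}'(0)=\int_I\chi\,(\mathrm{Id}-u_0\otimes u_0)$ is invertible unless $u_0=\pm\tau$ a.e.\ on $I$ for some unit vector $\tau$. In that case the fields $v_\rho$ of Lemma \ref{lem:mollify} would be continuous with values in $\{\pm\tau\}$ on $[0,1-\rho]$. So $u_0$ would be constant on $I$, contradicting $\delta>0$. The inverse function theorem now gives $b_n$ with $\Psi_{v_n}(b_n)=p_1-p_0$ and the stated bound. The last estimate follows from $|v_n+\chi b_n|\ge\frac34$.
\end{proof}

\begin{lem}\label{lem:approx}
There is an absolute constant $C_1\ge1$ such that every $f_0\in\X$ with $\J(f_0)<\frac12$ is the $W^{1,2}$-limit of curves $f_{0,n}\in\X^2$ with $\omega_{f_{0,n}}(h)\le C_1\phi_{f_0}(h)$ for $h\le1$.
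\end{lem}

\begin{proof}
With $\rho=1/n$ and $n$ large, apply Lemma \ref{lem:correct} to the fields $s\mapsto v_\rho((1+\rho)s-\rho)$. Their moduli at scale $h$ are at most $4\phi_{f_0}(2h)\le16\phi_{f_0}(h)$. The doubling property also gives $h^2\phi_{f_0}(1)\le4\phi_{f_0}(h)$ for $h\le1$. Hence $|b_n|^2h^2\le\phi_{f_0}(h)$ for all $h\le1$ once $n$ is large.
\end{proof}

\end{document}
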